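\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\usepackage[breaklinks]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\MM}{\mathcal M}
\newcommand{\rr}{\mathsf r}
\newcommand{\bb}{\mathsf b}
\newcommand{\Sch}{\mathsf S}
\newcommand{\Mat}{\mathsf M}
\newcommand{\e}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp roundness inequalities for $L_q$ and the Schatten classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $p>0$ we find the best constant in the bound on $\E\|X-X'\|^p+\E\|Y-Y'\|^p$ by a multiple of $\E\|X-Y\|^p$, for independent random vectors in $L_q$ or in the Schatten class $\Sch_q$. This decides a conjecture and answers a question of Naor and Oleszkiewicz.
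\end{abstract}
\maketitle

\section{Introduction}

Scalars are complex unless the space is called Euclidean, and $q'=q/(q-1)$ is the exponent conjugate to $q$. We write $\Sch_q$ for the Schatten--von Neumann class and $\Mat_n$ for the $n\times n$ matrices. A prime on a random variable indicates an independent copy. All random variables are finitely supported. In a separable Banach space, approximation by simple functions extends our inequalities to arbitrary $p$-integrable random vectors.

Let $(\MM,d)$ be a metric space and let $p>0$. How small can $\rr$ be if all independent $\MM$-valued random variables $X,Y$ are to satisfy
\begin{equation}\label{eq:round}
\E\left[d(X,X')^p\right]+\E\left[d(Y,Y')^p\right]\le \rr\,\E\left[d(X,Y)^p\right]?
\end{equation}
Denote the answer by $\rr_p(\MM)$. Naor and Oleszkiewicz proved \cite[Theorem~1.2]{NO} that for $p,q\in[1,\infty)$,
\begin{equation}\label{eq:NO}
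\log_2\rr_p(L_q)\le\begin{cases}
p-1&\text{if } p\ge\max\{q,q'\},\\
1+p(q-2)/q&\text{if } q'\le p\le q,\\
2-p/q&\text{if } q\ge2 \text{ and } p\le q',\\
p/q&\text{if } q\le p\le q',\\
1&\text{if } p\le q\le 2,
\end{cases}
\end{equation}
with equality in the first, second and fifth ranges. They conjectured \cite[Conjecture~1.3]{NO} that the true value is always $\max\{1,p-1,1+p(q-2)/q\}$. Our first result gives the true value.

\begin{theorem}\label{thm:L}
For every $p\in(0,\infty)$ and $q\in[1,\infty)$,
\[
\log_2\rr_p(L_q)=\max\left\{1,\ p-1,\ \frac pq,\ 1+\frac{p(q-2)}{q}\right\}.
\]
\end{theorem}

Thus the conjecture fails when $q<p<q'$ and holds for all other exponents. The failure comes from a four-point example. The substantial part of Theorem~\ref{thm:L} is the upper bound in the third range of~\eqref{eq:NO}.

Question~1.4 of~\cite{NO} asks for the corresponding constants in $\Sch_q$, and especially for $\rr_1(\Sch_1)$. It was shown there that $\rr_1(\Sch_1)\ge 2\sqrt2$, using a construction of Bri\"et, Regev and Saket~\cite{BRS}, while no upper bound below the trivial value $4$ was known. We answer the question for all exponents.

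\begin{theorem}\label{thm:S}
For every $p\in(0,\infty)$ and $q\in[1,\infty)$,
\[
\log_2\rr_p(\Sch_q)=\max\left\{p-1,\ \frac pq,\ 1+\frac{p(q-2)}{q},\ 1+\frac{p(2-q)}{2q}\right\}.
\]
In particular, $\rr_1(\Sch_1)=2\sqrt2$.
\end{theorem}

Consequently, $\rr_p(\Sch_q)$ differs from $\rr_p(L_q)$ exactly when both $p$ and $q$ are less than $2$.

\subsection{Geometric motivation}
The case $\rr=2$ of~\eqref{eq:round} is Enflo's generalized roundness~\cite{Enf}. By~\cite{LTW,Sch}, it holds precisely when $(\MM,d^{p/2})$ is isometric to a subset of Hilbert space. Schoenberg's theorem~\cite{Sch} then shows that it passes from one exponent to all smaller ones. Larger values of $\rr$ were used in~\cite{BLMN} to bound from below the distortion of complete bipartite graphs in $L_q$. For such $\rr$, inequality~\eqref{eq:round} no longer provides a Hilbertian embedding, in contrast to the ``negative type with distortion'' of~\cite{Rob}. Nevertheless, Schoenberg's conclusion survives.

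\begin{theorem}\label{thm:mono}
For every metric space $\MM$, the function $p\mapsto\left(\frac12\rr_p(\MM)\right)^{1/p}$ is nondecreasing on $(0,\infty)$.
\end{theorem}

The reason is that Hilbertian structure reappears on the supports of an \emph{extremal} pair $X,Y$; see Lemma~\ref{lem:ext}. All of our new upper bounds use this fact.

\subsection{Probabilistic discussion}
The modulus $\rr_p$ enters~\cite{NO} through the barycentric constant $\bb_p(F)$ of a Banach space $F$. For $p\ge1$, this is the least $\bb$ such that all independent $F$-valued $X,Y$ satisfy
\[
\inf_{z\in F}\E\left[\|X-z\|^p+\|Y-z\|^p\right]\le\bb\,\E\left[\|X-Y\|^p\right].
\]
Theorem~1.1 of~\cite{NO} states that $\bb_p(F)\le3^p/2^{p-1}$, and that this is optimal among subspaces of $\ell_\infty$. The value for $\ell_\infty$ itself was left open. It follows from a short example.

\begin{proposition}\label{prop:infty}
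$\bb_p(\ell_\infty)=\bb_p(c_0)=3^p/2^{p-1}$ for every $p\ge1$.
\end{proposition}

It is also shown in~\cite{NO} that $\bb_p(F)\le(2+\rr_p(F))/2$, and that the denominator can be replaced by $2^p$ when $F=L_q$ with $q\ge2$ and $1\le p\le q'$. Our theorems therefore give $\bb_1(\Sch_1)\le1+\sqrt2$, and
\[
\bb_p(L_q)\le2^{1-p}\left(1+2^{p(q-2)/q}\right)\qquad(q\ge2,\ 1\le p\le q').
\]
For instance, the bound $\bb_1(L_q)\le1+2^{1-1/q}$ of~\cite{NO} improves to $1+2^{1-2/q}$. We do not determine $\bb_p(L_q)$ in general.

\subsection{Beyond complex interpolation}
By \cite[Theorem~1.5]{NO}, if $F$ and a Hilbert space $H$ form a compatible pair, $\theta\in[0,1]$ and $2/(2-\theta)\le p\le2/\theta$, then $\rr_p([F,H]_\theta)\le2^{1+(1-\theta)p}$. Taking $\theta=2/p$ gives
\begin{equation}\label{eq:linear}
\rr_p(\Sch_q)\le2^{p-1}\qquad\text{when }p\ge\max\{q,q'\}.
\end{equation}
For $q<2$ and smaller $p$, this linear method is not sharp. In~\cite{NO} it is supplemented by snowflake embeddings of $L_q$, a commutative tool. The following theorem takes their place.

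\begin{theorem}\label{thm:core}
If $1\le q\le2\le p<\infty$ and $p\le q'$, then $\rr_p(\Sch_q)\le2^{p/q}$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:L} and~\ref{thm:S} assuming Theorems~\ref{thm:mono} and~\ref{thm:core}]
For $p\ge q$, the upper bound in Theorem~\ref{thm:L} is contained in~\eqref{eq:NO}. For $p<q$, Theorem~\ref{thm:mono} gives
\[
\left(\tfrac12\rr_p(L_q)\right)^{1/p}\le\left(\tfrac12\rr_q(L_q)\right)^{1/q}\le\max\left\{1,2^{1-2/q}\right\},
\]
as required. For $\Sch_q$ with $q\ge2$, argue in the same way using~\eqref{eq:linear}. For $\Sch_q$ with $q<2$, the range $p\ge2$ is covered by~\eqref{eq:linear} and Theorem~\ref{thm:core}. When $p<2$,
\[
\left(\tfrac12\rr_p(\Sch_q)\right)^{1/p}\le\left(\tfrac12\rr_2(\Sch_q)\right)^{1/2}\le2^{1/q-1/2}.
\]

We turn to the lower bounds. The first four examples lie in finite-dimensional $\ell_q$ spaces, and hence in both $L_q$ and $\Sch_q$. Identically distributed $X,Y$ give $\rr_p\ge2$. Taking $X$ uniform on $\{\pm e_1\}$ and $Y=0$ gives $\rr_p\ge2^{p-1}$. Taking $X$ uniform on $\{0,e_1+e_2\}$ and $Y$ uniform on $\{e_1,e_2\}$ gives $\rr_p\ge2^{p/q}$. Next, as in~\cite{NO}, let $\e_1,\ldots,\e_n$ be the coordinate functions in $L_q(\{-1,1\}^n)$. In the $\ell_q$ sum of two copies of this space, let $X$ and $Y$ be uniform on the vectors $(\e_j,0)$ and $(0,\e_j)$, respectively. Distinct points on the same side are at distance $2^{1-1/q}$, and points on opposite sides are at distance $2^{1/q}$. Letting $n\to\infty$ gives $\rr_p\ge2^{1+p(q-2)/q}$.

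The last example is that of \cite[Remark~3.1]{NO}, measured in $\Sch_q$. Let $\gamma_1,\ldots,\gamma_{2n}$ be pairwise anticommuting Hermitian unitaries. Let $X$ be uniform on $\{\gamma_1,\ldots,\gamma_n\}$ and $Y$ uniform on $\{i\gamma_{n+1},\ldots,i\gamma_{2n}\}$. For $j\ne k$, all singular values of $\gamma_j-\gamma_k$ equal $\sqrt2$. On the other hand, $|\gamma_j-i\gamma_k|^2=2I-2i\gamma_j\gamma_k$, so half of the singular values of $\gamma_j-i\gamma_k$ equal $2$ and the rest vanish. The ratio of the two norms is $2^{1/q-1/2}$. Letting $n\to\infty$ gives $\rr_p(\Sch_q)\ge2^{1+p(2-q)/(2q)}$.
\end{proof}

\begin{remark}
Let $q\in[1,2]$. The last example embeds the graph $K_{n,n}$ into $\Sch_q$ with distortion at most $2^{3/2-1/q}$. By Theorem~\ref{thm:S} with $p=1$, every embedding has distortion at least $(1-1/n)2^{3/2-1/q}$. So the optimal distortion of $K_{n,n}$ in $\Sch_1$ tends to $\sqrt2$, whereas in $L_1$ it tends to $2$.
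\end{remark}

\section{Proof of Theorem~\ref{thm:mono}}\label{sec:mono}

A symmetric kernel $\psi$ on a finite set, vanishing on the diagonal, has \emph{negative type} if
\[
\sum_{u,v}\psi(u,v)f(u)f(v)\le0\qquad\text{for all real $f$ with }\sum_uf(u)=0.
\]
We use two theorems of Schoenberg~\cite{Sch}. Every such kernel has the form $\|\phi(u)-\phi(v)\|^2$ for a map $\phi$ into a Euclidean space, and $\psi^\alpha$ has negative type for all $\alpha\in(0,1]$.

Let $A,B$ be disjoint nonempty finite sets. Let $d$ be a nonnegative symmetric kernel on $A\cup B$ that vanishes on the diagonal and is positive on $A\times B$. Given independent $X,Y$ with laws $\mu$ on $A$ and $\nu$ on $B$, put
\begin{equation}\label{eq:R}
R(p,\mu,\nu)\eqdef\frac{\E[d(X,X')^p]+\E[d(Y,Y')^p]}{\E[d(X,Y)^p]},\qquad r(p)\eqdef\max_{\mu,\nu}R(p,\mu,\nu).
\end{equation}
Call $(\mu,\nu)$ \emph{$p$-extremal} if it attains this maximum. The next lemma rests on an observation familiar from the theory of copositive matrices~\cite{Dia}: a quadratic form that is nonnegative on a cone and vanishes at an interior point of it is positive semidefinite.

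\begin{lemma}\label{lem:ext}
Let $(\mu,\nu)$ be $p$-extremal, and let $S$ be the union of the supports of $\mu$ and $\nu$. There is a map $\phi$ from $S$ to a Euclidean space such that $\E[\phi(X)]=\E[\phi(Y)]=0$ and
\begin{equation}\label{eq:psi}
\|\phi(u)-\phi(v)\|^2=\psi(u,v)\eqdef\begin{cases}d(u,v)^p&\text{if $u,v\in A$ or $u,v\in B$},\\ \frac12r(p)\,d(u,v)^p&\text{otherwise}.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Consider $Q(f)=-\sum_{u,v\in S}\psi(u,v)f(u)f(v)$ on the space of $f:S\to\R$ with $\sum_uf(u)=0$, and put $f_0=\mu-\nu$. Extremality gives $Q(f_0)=0$. Every $f$ in this space that is close enough to $f_0$ is a positive multiple of $\mu_1-\nu_1$, for some probability measures $\mu_1$ on $A$ and $\nu_1$ on $B$. For such $f$, the definition of $r(p)$ gives $Q(f)\ge0$. Hence for arbitrary $f$ and small $\e>0$,
\[
2\e^2Q(f)=Q(f_0+\e f)+Q(f_0-\e f)\ge0.
\]
So $\psi$ has negative type, which provides $\phi$. Finally, $0=Q(f_0)=2\|\E[\phi(X)]-\E[\phi(Y)]\|^2$, and we can translate $\phi$ so that both means vanish.
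\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
We first show that $(r(p)/2)^{1/p}$ is nondecreasing in the setting of~\eqref{eq:R}. Suppose that it is larger at $p_0$ than at $p_1>p_0$. Then for small $\delta>0$, the maximum of
\[
e^{\delta p}\left(R(p,\mu,\nu)/2\right)^{1/p}
\]
over $p\in[p_0,p_1]$ and all $\mu,\nu$ is positive, and is attained at a triple $(p,\mu,\nu)$ with $p<p_1$. The function $\kappa(t)=(R(t,\mu,\nu)/2)^{1/t}$ is positive and smooth on $(0,\infty)$. Maximality gives $\kappa'(p)\le-\delta\kappa(p)<0$.

The pair $(\mu,\nu)$ is $p$-extremal. So for $0<t\le p$ the kernel $\psi^{t/p}$, with $\psi$ as in~\eqref{eq:psi}, has negative type on $S$. Testing it against $\mu-\nu$ yields
\[
\E[d(X,X')^t]+\E[d(Y,Y')^t]\le2\left(r(p)/2\right)^{t/p}\E[d(X,Y)^t].
\]
This says that $\kappa(t)\le\kappa(p)$ for $t\le p$. Hence $\kappa'(p)\ge0$, a contradiction.

Now let $X,Y$ be independent and $\MM$-valued. Take $A,B$ to be disjoint copies of their supports, and add $\e>0$ to all distances between $A$ and $B$. For the resulting kernel $r(p_1)\le\rr_{p_1}(\MM)$. So for $p_0<p_1$,
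\[
\E[d(X,X')^{p_0}]+\E[d(Y,Y')^{p_0}]\le2\left(\rr_{p_1}(\MM)/2\right)^{p_0/p_1}\E\left[(d(X,Y)+\e)^{p_0}\right].
\]
Let $\e\to0$.
\end{proof}

Before passing to matrices, we dispose of Proposition~\ref{prop:infty}.

\begin{proof}[Proof of Proposition~\ref{prop:infty}]
Only the lower bound is needed. For $n\ge3$, consider the bipartite graph on $x_1,\ldots,x_n,y_1,\ldots,y_n$ in which $x_j$ is adjacent to $y_k$ exactly when $j\ne k$. Embed its shortest-path metric isometrically into $\ell_\infty^{2n}\subseteq c_0\subseteq\ell_\infty$. Let $X$ and $Y$ be uniform on the two sides, so that $\E[\|X-Y\|^p]=1+(3^p-1)/n$. Since $\|x_j-y_j\|=3$, every $z\in\ell_\infty$ satisfies $\|x_j-z\|^p+\|y_j-z\|^p\ge2(3/2)^p$. Average over $j$ and let $n\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:core} for $p=2$}\label{sec:two}

We begin with reductions that apply to every $p$. By density, it suffices to treat $X,Y$ with values in $\Mat_n$. By continuity in $p$ and $q$, we may assume that $1<q<2$ and $2\le p<q'$. The map $x\mapsto\left(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right)$ multiplies all distances by $2^{1/q}$, so we may assume that $X,Y$ are Hermitian. After a small translation of $Y$, their supports are disjoint.

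We therefore fix $q\in(1,2)$ and disjoint finite sets $A,B$ of Hermitian matrices in $\Mat_n$. With $d(x,y)=\|x-y\|_q$ the Schatten distance and $r(p)$ as in~\eqref{eq:R}, our task is to prove
\begin{equation}\label{eq:goal}
r(p)\le2^{p/q}\qquad\text{for }2\le p<q'.
\end{equation}

For $T\succeq0$ write $\|T\|_{q/2}=(\tr T^{q/2})^{2/q}$. This functional is monotone and homogeneous on the positive semidefinite cone. It is also superadditive there, because $\tr T^{q/2}$ is concave. For a Hermitian random matrix $X$, a matrix $c\in\Mat_n$ (not necessarily Hermitian), $T\succeq0$ and $\beta\in(0,1)$, define
\[
\Phi_X(c,T)\eqdef\E\left[\|(X-c)(X-c)^*+T\|_{q/2}\right],\qquad
\rho_\beta(X)\eqdef\inf_{c,T}\left(\Phi_X(c,T)^{q/2}-\beta\tr T^{q/2}\right)\ge0.
\]
We will bound $\rho_\beta(X)$ from below in terms of $X-X'$. We will then bound a combination of two such quantities, one for $X$ and one for $Y$, from above in terms of $X-Y$.

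\subsection{A determinantal inequality}
The trace estimate in the following proof is the usual simplex bound for packings of subspaces~\cite{CHS}.

\begin{lemma}\label{lem:det}
Let $a_1,\ldots,a_m\in\Mat_N$, and let $C\in\Mat_N$ be positive definite. Let $(\pi_{jk})$ be a symmetric probability distribution on $\{1,\ldots,m\}^2$ with marginal $(\pi_j)$. Then, omitting terms of zero weight,
\[
\sum_{j,k}\pi_{jk}\log|\det(a_j-a_k)|^2+\log\det(2C)\le2\sum_j\pi_j\log\det(a_ja_j^*+C)+N\sum_{j,k}\pi_{jk}\log\frac{\pi_{jk}}{\pi_j\pi_k}.
\]
\end{lemma}

\begin{proof}
Replacing $a_j$ by $C^{-1/2}a_j$, we may assume that $C=I$. The $N\times2N$ matrix $u_j=(I+a_ja_j^*)^{-1/2}(a_j,\ I)$ has orthonormal rows, so $P_j=u_j^*u_j$ is a projection of rank $N$ in $\Mat_{2N}$. Put $g_{jk}=1-\frac1N\tr(P_jP_k)\ge0$. By the AM--GM inequality,
\[
\frac{|\det(a_j-a_k)|^2}{\det(I+a_ja_j^*)\det(I+a_ka_k^*)}=\left|\det\begin{pmatrix}u_j\\u_k\end{pmatrix}\right|^2=\det(I-u_jP_ku_j^*)\le g_{jk}^N.
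\]
The matrix $P=\sum_j\pi_jP_j\in\Mat_{2N}$ has trace $N$, so $\tr P^2\ge N/2$. Therefore $\sum_{j,k}\pi_j\pi_kg_{jk}\le\frac12$, and Jensen's inequality gives
\[
\sum_{j,k}\pi_{jk}\log g_{jk}\le\sum_{j,k}\pi_{jk}\log\frac{\pi_{jk}}{\pi_j\pi_k}-\log2.
\]
Combining the two displays proves the lemma.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $X$ be a Hermitian random matrix whose support, with the $\Sch_q$ metric, is isometric to a subset of a Euclidean space. Put $\delta^2=\E[\|X-X'\|_q^2]$ and assume $\delta>0$. Then for all $c\in\Mat_n$ and $T\succeq0$,
\begin{equation}\label{eq:lower}
\delta^q+\tr(2T)^{q/2}\le2\,\Phi_X(c,T)^{q/2}.
\end{equation}
\end{proposition}

\begin{proof}
Choose vectors $\xi_x\in\R^m$, indexed by the support of $X$, such that $\E[\xi_X]=0$ and
\[
w(x,x')\eqdef\|\xi_x-\xi_{x'}\|=\|x-x'\|_q/\delta.
\]
Then $\E[w(X,X')^2]=1$ and $\E[\|\xi_X\|^2]=\frac12$. Put
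\[
\omega(x)^2\eqdef\E[w(x,X')^2]=\|\xi_x\|^2+\tfrac12,\qquad M(x)\eqdef(x-c)(x-c)^*+T.
\]
If $\mu$ is the law of $X$, then $\pi(x,x')=w(x,x')^2\mu(x)\mu(x')$ is a symmetric probability distribution with marginal $\omega^2\mu$. Its entropy sum in Lemma~\ref{lem:det} equals $\E[w^2\log w^2]-2\E[\omega^2\log\omega^2]$.

Let $\gamma_0,\ldots,\gamma_m\in\Mat_\ell$ be pairwise anticommuting Hermitian unitaries, and write $\gamma(\xi)=\sum_{j=1}^m\xi_j\gamma_j$. Then $\gamma(\xi)^2=\|\xi\|^2I$, and $\gamma(\xi)$ anticommutes with $\gamma_0$. Fix $t>0$ and define matrices of size $N=n\ell$ by
\[
a_x=(x-c)\otimes\gamma_0+t\,I\otimes\gamma(\xi_x),\qquad C=\left(T+\tfrac12t^2I\right)\otimes I.
\]
The difference $a_x-a_{x'}$ is Hermitian, and its square is $\left((x-x')^2+t^2w(x,x')^2I\right)\otimes I$. Also,
\[
a_xa_x^*+C=\left(M(x)+t^2\omega(x)^2I\right)\otimes I+t(c^*-c)\otimes\gamma_0\gamma(\xi_x).
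\]
Conjugation by $I\otimes\gamma_0$ fixes the first summand and changes the sign of the second. So concavity of $\log\det$ gives
\[
\log\det(a_xa_x^*+C)\le\ell\log\det\left(M(x)+t^2\omega(x)^2I\right).
\]
Apply Lemma~\ref{lem:det}, divide by $\ell$, and subtract $2n\log t^2$ from both sides. The entropy terms are absorbed by the determinants, and we obtain
\[
\E\left[w^2\log\det\left(I+\frac{(X-X')^2}{t^2w^2}\right)\right]+\log\det\left(I+\frac{2T}{t^2}\right)\le2\,\E\left[\omega^2\log\det\left(I+\frac{M(X)}{t^2\omega^2}\right)\right],
\]
where terms with $w=0$ are omitted. For $\lambda\ge0$ we have $\int_0^\infty\log(1+\lambda/t^2)\,t^{q-1}\ud t=C_q\lambda^{q/2}$, with $C_q\in(0,\infty)$. Integrating against $t^{q-1}\ud t$ therefore gives
\[
\E\left[w^{2-q}\|X-X'\|_q^q\right]+\tr(2T)^{q/2}\le2\,\E\left[\omega^{2-q}\|M(X)\|_{q/2}^{q/2}\right].
\]
The first term equals $\delta^q$. Since $\E[\omega^2]=1$, H\"older's inequality bounds the right side by $2\Phi_X(c,T)^{q/2}$.
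\end{proof}

\begin{corollary}\label{cor:lower}
Let $X$ and $\delta$ be as in Proposition~\ref{prop:lower}, now allowing $\delta=0$. If $b\in[\frac12,1)$ and $\beta=b^{1-q/2}$, then
\[
\rho_\beta(X)\ge(1-b)^{1-q/2}\left(\delta^2/2\right)^{q/2}.
\]
\end{corollary}

\begin{proof}
We may assume that $\delta>0$. Fix $c,T$, and put $\tau=\|T\|_{q/2}$ and $\tau_*=\max\{\tau,\delta^2/2\}$. We claim that
\begin{equation}\label{eq:tau}
\Phi_X(c,T)^{q/2}-\beta\tau^{q/2}\ge\left(\delta^2/2+\tau_*\right)^{q/2}-\beta\tau_*^{q/2}.
\end{equation}
Suppose that $\tau\le\delta^2/2$. By~\eqref{eq:lower}, the left side is at least $\frac12\delta^q-(\beta-2^{q/2-1})\tau^{q/2}$. This expression is nonincreasing in $\tau$, and at $\tau=\delta^2/2$ it equals the right side of~\eqref{eq:tau}.

Suppose instead that $\tau>\delta^2/2$, and let $T_1=\delta^2T/(2\tau)$. Then~\eqref{eq:lower} gives $\Phi_X(c,T_1)\ge\delta^2$. By superadditivity,
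\[
\Phi_X(c,T)\ge\Phi_X(c,T_1)+\|T-T_1\|_{q/2}\ge\delta^2/2+\tau.
\]
This proves~\eqref{eq:tau}. The corollary follows because, by H\"older's inequality,
\[
(1-b)^{1-q/2}(\delta^2/2)^{q/2}+b^{1-q/2}\tau_*^{q/2}\le(\delta^2/2+\tau_*)^{q/2}.\qedhere
\]
\end{proof}

\subsection{A dual certificate}
We use the three lines theorem for the couples
\[
[L_{p_0}(\Sch_{q_0}),L_{p_1}(\Sch_{q_1})]_\theta=L_{p_\theta}(\Sch_{q_\theta}),\qquad \frac1{p_\theta}=\frac{1-\theta}{p_0}+\frac\theta{p_1},\quad\frac1{q_\theta}=\frac{1-\theta}{q_0}+\frac\theta{q_1},
\]
always in finite dimensions; see~\cite{BL,PX}. The analytic family of matrix products below is of the kind used for multivariate trace inequalities in~\cite{SBT}.

\begin{proposition}\label{prop:upper}
For all independent Hermitian random matrices $X,Y$ and all $\beta,\tilde\beta\in(0,1)$,
\[
\tilde\beta\,\rho_\beta(X)+\beta\,\rho_{\tilde\beta}(Y)\le\left(\E\left[\|X-Y\|_q^2\right]\right)^{q/2}.
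\]
\end{proposition}

\begin{proof}
Fix $\e>0$. The function
\[
(c,T)\mapsto\Phi_X(c,T+\e I)^{q/2}-\beta\tr T^{q/2}
\]
is at least $(1-\beta)\Phi_X(c,T)^{q/2}$. It therefore attains its minimum over $c\in\Mat_n$ and $T\succeq0$. Let $(c,T)$ be a minimizer. Then $T$ is invertible. Otherwise, add to $T$ a small multiple $t$ of the projection onto its kernel. This changes the first term by $O(t)$ and lowers the second by at least $\beta t^{q/2}$, contradicting minimality. Define
\[
N=T+\e I,\quad X_0=X-c,\quad M=X_0X_0^*+N,\quad\omega^2=\frac{\|M\|_{q/2}}{\Phi_X(c,N)},\quad H=\omega^{2-q}M^{q/2-1}.
\]
Note that $\E[\omega^2]=1$. The differential of $\Phi_X^{q/2}$ at $(c,N)$ is $\frac q2\E[\tr(H\,\mathrm dM)]$. So the first-order conditions in $T$ and $c$ read
\begin{equation}\label{eq:foc}
\E[H]=\beta T^{q/2-1},\qquad\E[HX_0]=0.
\end{equation}
Let $K=\E[X_0^*HX_0]\succeq0$. We have $\E[\tr(HM)]=\Phi_X(c,N)^{q/2}$. Also $\E[H]\preceq\e^{q/2-1}I$, because $M\succeq\e I$ and $\E[\omega^{2-q}]\le1$. Hence
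\begin{equation}\label{eq:K}
\tr K=\Phi_X(c,N)^{q/2}-\beta\tr T^{q/2}-\e\tr\E[H]\ge\rho_\beta(X)-n\e^{q/2}.
\end{equation}

Carry out the same construction for $Y$ and $\tilde\beta$. Denote the resulting objects by $Y_0=Y-\tilde c$ and $\tilde T,\tilde N,\tilde M,\tilde\omega,\tilde H,\tilde K$. Put $\Sigma=\tilde\beta\tr K+\beta\tr\tilde K$ and
\[
W\eqdef H\left(X_0\tilde T^{1-q/2}-T^{1-q/2}Y_0^*\right)\tilde H.
\]
By independence and~\eqref{eq:foc}, $\E[W\mid X]=\tilde\beta HX_0$ and $\E[W\mid Y]=-\beta Y_0^*\tilde H$. Both have mean zero. Since $X=X_0^*+c^*$ and $Y=Y_0+\tilde c$, it follows that
\begin{equation}\label{eq:pair}
\E\left[\tr((X-Y)W)\right]=\Sigma.
\end{equation}

To estimate the norm of $W$, introduce the $n\times2n$ matrices $v=(X_0,\ N^{1/2})$ and $\tilde v=(\tilde N^{1/2},\ -Y_0)$. They satisfy $vv^*=M$ and $\tilde v\tilde v^*=\tilde M$. By~\eqref{eq:foc},
\begin{equation}\label{eq:V}
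\E[v^*Hv]=K\oplus\beta NT^{q/2-1},\qquad\E[\tilde v^*\tilde H\tilde v]=\tilde\beta\tilde N\tilde T^{q/2-1}\oplus\tilde K.
\end{equation}
Let $G=\tilde N^{-1/2}\tilde T^{1-q/2}\oplus N^{-1/2}T^{1-q/2}$, a positive definite matrix in $\Mat_{2n}$. For $0\le\Re z\le1$ set
\[
W_z\eqdef(\omega\tilde\omega)^{1-qz/2}\,M^{(qz-2)/4}\,v\,G^{q'z/2}\,\tilde v^*\,\tilde M^{(qz-2)/4}.
\]
This family is bounded and analytic, and $W_\theta=W$ for $\theta=2/q'$.

If $\Re z=0$, then $\|W_z\|_\infty\le\omega\tilde\omega$, because $M^{-1/2}v$ and $\tilde M^{-1/2}\tilde v$ are contractions. Thus $\E[\|W_z\|_\infty^2]\le1$.

If $\Re z=1$, then independence gives
\[
\E\left[\|W_z\|_2^2\right]=\tr\left(\E[v^*Hv]\,G^{q'z/2}\,\E[\tilde v^*\tilde H\tilde v]\,G^{q'\bar z/2}\right).
\]
All the factors are block diagonal by~\eqref{eq:V}. Since $T$ commutes with $N$ and $(1-q/2)(q'-1)=q'/2-1>0$,
\[
\left(N^{-1/2}T^{1-q/2}\right)^{q'}NT^{q/2-1}=(TN^{-1})^{q'/2-1}\preceq I,
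\]
and the same holds with tildes. Therefore
\[
\E\left[\|W_z\|_2^2\right]=\tilde\beta\tr\left(K(\tilde T\tilde N^{-1})^{q'/2-1}\right)+\beta\tr\left(\tilde K(TN^{-1})^{q'/2-1}\right)\le\Sigma.
\]

Interpolation between $L_2(\Sch_\infty)$ and $L_2(\Sch_2)$ now gives $\|W\|_{L_2(\Sch_{q'})}\le\Sigma^{1/q'}$. By~\eqref{eq:pair} and H\"older's inequality, $\Sigma\le\Sigma^{1/q'}\|X-Y\|_{L_2(\Sch_q)}$. That is, $\Sigma\le\|X-Y\|_{L_2(\Sch_q)}^q$. Use~\eqref{eq:K} and let $\e\to0$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:goal} for $p=2$]
Let the laws of $X,Y$ form a $2$-extremal pair. Put $\delta_X^2=\E[\|X-X'\|_q^2]$ and $\delta_Y^2=\E[\|Y-Y'\|_q^2]$. We may assume that $\delta_X\ge\delta_Y$ and $\delta_X>0$. By Lemma~\ref{lem:ext}, each of the two supports is isometric to a subset of a Euclidean space, so Corollary~\ref{cor:lower} applies to both.

For $b\in[\frac12,1)$, take $\beta=2^{q/2-1}$ and $\tilde\beta=b^{1-q/2}$ in Proposition~\ref{prop:upper}. This gives
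\[
\tfrac12b^{1-q/2}\delta_X^q+\tfrac12(1-b)^{1-q/2}\delta_Y^q\le\left(\E\left[\|X-Y\|_q^2\right]\right)^{q/2}.
\]
As $b\to\delta_X^2/(\delta_X^2+\delta_Y^2)$, the left side tends to $\frac12(\delta_X^2+\delta_Y^2)^{q/2}$. Hence $r(2)\le2^{2/q}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:core} for $p>2$}\label{sec:large}

We will show that $r(p)^{1/p}$ cannot rise above $2^{1/q}$ as $p$ increases from $2$. The argument needs an entropy inequality in Euclidean space. For $a,b>0$ let
\[
J(a,b)\eqdef\int_0^1\log\left(ta+(1-t)b\right)\ud t=\int_0^\infty\left(\frac1{(1+u)^2}-\frac1{(a+u)(b+u)}\right)u\ud u.
\]
For $a\ne b$, both integrals equal $(a\log a-b\log b)/(a-b)-1$, the logarithm of the classical identric mean. By Jensen's inequality and the monotonicity of power means, for every $s\ge2$,
\begin{equation}\label{eq:means}
J(a,b)\ge-2\log\int_0^1\frac{\ud t}{\sqrt{ta+(1-t)b}}=2\log\frac{\sqrt a+\sqrt b}2\ge s\log\frac{a^{1/s}+b^{1/s}}2.
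\end{equation}

\begin{lemma}\label{lem:entropy}
Let $\xi$ be a mean-zero Euclidean random vector with $\lambda=\E[\|\xi\|^2]\le1$. Suppose that $h=\|\xi\|^2+1-\lambda$ is everywhere positive, and put $h'=\|\xi'\|^2+1-\lambda$. Then
\[
\tfrac12\E\left[\|\xi-\xi'\|^2J(h,h')\right]\le\E[h\log h].
\]
\end{lemma}

\begin{proof}
Fix $u>0$ and put
\[
v=1+u,\qquad g=\frac1{h+u},\qquad g'=\frac1{h'+u},\qquad\e(u)=\frac{\E[g(h-1)^2]}{v^2},\qquad m=\E[g\|\xi\|^2].
\]
We have $g=1/v-(h-1)/v^2+g(h-1)^2/v^2$ and $\E[h]=1$. Hence $\E[g]=1/v+\e(u)$, and
\[
m=1-(v-\lambda)\E[g]=\lambda/v-(v-\lambda)\e(u).
\]
Since $\E[\xi]=0$, we have $\E[g\xi]=\E[(g-1/v)\xi]=-\E[g(h-1)\xi]/v$. So $\|\E[g\xi]\|^2\le m\,\e(u)$ by Cauchy--Schwarz. It follows that
\[
\tfrac12\E\left[\|\xi-\xi'\|^2gg'\right]=m\E[g]-\|\E[g\xi]\|^2\ge\frac mv\ge\frac\lambda{v^2}-\e(u).
\]
Equivalently, $\frac12\E[\|\xi-\xi'\|^2(v^{-2}-gg')]\le\e(u)$. Integrate against $u\ud u$. The left side becomes $\frac12\E[\|\xi-\xi'\|^2J(h,h')]$, and the right side becomes $\E[(h-1)J(h,1)]=\E[h\log h]$.
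\end{proof}

\begin{proof}[Proof of~\eqref{eq:goal} for $p>2$]
Suppose that $r(p_1)>2^{p_1/q}$ for some $p_1\in(2,q')$. Let $(p,\mu,\nu)$ maximize $R(p,\mu,\nu)^{1/p}$ over $p\in[2,p_1]$ and all $\mu,\nu$. Then $(\mu,\nu)$ is $p$-extremal and $r\eqdef r(p)>2^{p/q}$. By Section~\ref{sec:two}, $p>2$.

Let $X,Y$ be independent with laws $\mu,\nu$. Rescale so that $D\eqdef d(X,Y)^p$ has mean $1$. For a function $f$ of a pair of points, put
\[
\langle f\rangle\eqdef\frac1r\left(\E\left[d(X,X')^pf(X,X')\right]+\E\left[d(Y,Y')^pf(Y,Y')\right]\right).
\]
This is an average with respect to a probability measure on pairs of distinct points. Since $p>2$, the derivative of $t\mapsto t^{-1}\log R(t,\mu,\nu)$ at $p$ is nonnegative. Explicitly,
\begin{equation}\label{eq:deriv}
\log r\le\langle\log d^p\rangle-\E[D\log D].
\end{equation}

Define $h(x)=\E[d(x,Y)^p]$ for $x\in A$ and $h(y)=\E[d(X,y)^p]$ for $y\in B$. Set
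\[
\theta=\frac2{q'},\qquad s=\frac{p(q'-2)}{q'-p}\ge2,\qquad k(u,v)=h(u)^{1/s}+h(v)^{1/s}.
\]
Then $1/p=(1-\theta)/s+\theta/2$ and $1/q=1-\theta/2$. Our first claim is that
\begin{equation}\label{eq:weighted}
r\left\langle d^{q'-p}k^{2-q'}\right\rangle\le2.
\end{equation}
This is a weighted form of the interpolation argument behind \cite[Theorem~1.6]{NO}. For $x\in A$ and $y\in B$, write $x-y=d(x,y)U\sigma$, where $U$ is unitary, $\sigma\succeq0$ and $\tr\sigma^q=1$. For $0\le\Re z\le1$ put
\[
F_z(x,y)=d(x,y)^{p\left(\frac{1-z}s+\frac z2\right)}\,U\sigma^{q(1-z/2)},
\]
so that $F_\theta(x,y)=x-y$. On the disjoint union of $(A^2,\mu\times\mu)$ and $(B^2,\nu\times\nu)$, define
\[
G_z(x,x')=k(x,x')^{z-1}\E[F_z(x,Y)-F_z(x',Y)],\qquad G_z(y,y')=k(y,y')^{z-1}\E[F_z(X,y')-F_z(X,y)].
\]

If $\Re z=0$, then $\|F_z(x,y)\|_1=d(x,y)^{p/s}$. So $\|G_z\|_1\le1$ everywhere, by the triangle inequality and Jensen's inequality. If $\Re z=1$, then $\|F_z(X,Y)\|_2^2=D$. The centered conditional expectations of $F_z=F_z(X,Y)$ given $X$ and given $Y$ are orthogonal projections of $F_z$ onto mutually orthogonal subspaces of $L_2(\Sch_2)$. Hence
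\[
\|G_z\|_{L_2(\Sch_2)}^2=2\operatorname{Var}\left(\E[F_z\mid X]\right)+2\operatorname{Var}\left(\E[F_z\mid Y]\right)\le2\E[D]=2.
\]
Interpolation between $L_\infty(\Sch_1)$ and $L_2(\Sch_2)$ gives $\|G_\theta\|_{L_{q'}(\Sch_q)}^{q'}\le2$. Since $G_\theta(u,v)=k(u,v)^{\theta-1}(u-v)$, this is~\eqref{eq:weighted}.

Take logarithms in~\eqref{eq:weighted}, apply Jensen's inequality, and multiply by $p/(q'-p)$. Writing $J_h(u,v)=J(h(u),h(v))$ and using~\eqref{eq:means}, we get
\begin{equation}\label{eq:logbound}
\langle\log d^p\rangle\le\langle s\log k\rangle+\frac p{q'-p}\log\frac2r\le\langle J_h\rangle+s\log2+\frac p{q'-p}\log\frac2r.
\end{equation}

Our second claim is that $\langle J_h\rangle\le\E[D\log D]$. Take $\phi$ from Lemma~\ref{lem:ext}, and put $\xi=\sqrt{2/r}\,\phi(X)$ and $\eta=\sqrt{2/r}\,\phi(Y)$. These vectors are independent and centered, and $\|\xi-\eta\|^2=D$. Consequently
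\[
\E[\|\xi\|^2]+\E[\|\eta\|^2]=1,\qquad h(X)=\|\xi\|^2+\E[\|\eta\|^2],\qquad h(Y)=\|\eta\|^2+\E[\|\xi\|^2].
\]
Moreover, $\frac12\|\xi-\xi'\|^2=d(X,X')^p/r$, and similarly for $\eta$. Applying Lemma~\ref{lem:entropy} to $\xi$ and to $\eta$ gives
\[
\langle J_h\rangle\le\E[h(X)\log h(X)]+\E[h(Y)\log h(Y)]=\E\left[D\log\left(h(X)h(Y)\right)\right].
\]
The claim follows, because Jensen's inequality gives
\[
\E\left[D\log\frac{h(X)h(Y)}D\right]\le\log\E[h(X)h(Y)]=0.
\]

Combining the second claim with~\eqref{eq:deriv} and~\eqref{eq:logbound} yields
\[
\log r\le s\log2+\frac p{q'-p}\log\frac2r.
\]
After multiplication by $q'-p$, this reads $q'\log r\le p(q'-1)\log2$, that is, $r\le2^{p/q}$. This contradiction proves~\eqref{eq:goal}, and with it Theorem~\ref{thm:core}.
\end{proof}

\end{document}
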